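\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{applemma}{Lemma}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hypoconvex hulls and $H^\infty$ control]
{A short proof of Whittlesey's theorems on polynomial hulls and
$H^\infty$ control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whittlesey proved that the polynomial hull of a set fibered over the
circle is a union of analytic graphs when the fibers are strictly
hypoconvex and can be suitably deformed to spheres. He also proved that
the associated $H^\infty$ control problem has a unique solution, which is
smooth and varies smoothly with parameters. We give a short proof of these
results from textbook tools. Compactness comes from the submean inequality
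for two explicit subharmonic functions. Perturbation and boundary
regularity both come from one $L^2$ estimate. The defining function need
only be $C^3$.
\end{abstract}
\maketitle

This note simplifies Whittlesey's solution [W1] of two conjectures of
Helton and Marshall [HMa], one about polynomial hulls and the other about a
minimax problem for bounded analytic functions.

The \emph{polynomial hull} $\widehat Y$ of a compact set $Y$ consists of
the points at which every polynomial $p$ satisfies $|p|\le\max_Y|p|$. Write
$\Delta$ for the closed unit disk, $\Gamma$ for its boundary, $A(\Delta)$
for the disk algebra and $\int$ for the mean over $\Gamma$. On $\C^n$ put
$a\cdot b=\sum a_jb_j$, with no conjugation. For a real function
$\rho(z,w)$ on $\Gamma\times\C^n$ let
$\partial\rho=(\partial\rho/\partial w_j)_{j=1}^n$, and let
$D\rho[h]=2\Re(\partial\rho\cdot h)$ and $D^2\rho[h,h']$ be its first and
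second real derivatives in $w$. A subset of $\C^n$ is \emph{hypoconvex}, or
linearly convex, if each point outside it lies on a complex hyperplane that
misses it. The function $\rho$ is \emph{strictly hypoconvex} at a point if
there
\begin{equation}\label{hypo}
\partial\rho\ne0,\qquad\text{and}\qquad D^2\rho[h,h]>0\
\text{ whenever } h\neq0,\ \partial\rho\cdot h=0 .
\end{equation}

The main result, Theorem 2, fills the hull of a level set of such a
function with analytic graphs. Before [W1], this was known for convex
fibers [AW], [S1], and for $n=1$ [F], [S2], [HMa]. Theorems 3 and 4 concern
the control problem
\begin{equation}\label{control}
\gamma_\rho=\inf_{\phi\in H^\infty(\Delta)^n}\
\operatorname*{ess\,sup}_{z\in\Gamma}\rho(z,\phi(z)).
\end{equation}
These three theorems contain the theorems of [W1] with the same numbers.
The sequel [W2] removes the deformation hypothesis for $C^\infty$ data by
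constructing a deformation to which [W1] applies, so it too rests on the
proof in [W1].

Like [W1], we use the continuity method of Lempert [L1], [L2] and
Forstneri\v c [F]. We replace both of its hard steps.

For openness, [W1] changes coordinates by an invertible matrix over
$A(\Delta)$ and proves in turn that the linearization of a system in four
unknown functions is injective, has dense range and has closed range. We
regard the disks as critical points of $\int\lambda\,\rho(z,f)$. The
linearization is then self-adjoint, and three test functions show that it
is invertible. Equations of this multiplier type, and the invertibility of
their differential, were studied for numerical purposes in [HMW].

For closedness and smoothness, [W1] lifts the disks to a totally real
manifold in $\C^{2n+1}$, proves its fibers polynomially convex and applies
\v Cirka's regularity theorem [C]. We use none of this. Lemma 1, the main
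new step, gives a H\"older bound directly. (Lempert proved such a bound for
a single domain, using invariant distances; see [KW].) Smoothness follows
by treating rotation of $\Gamma$ as a parameter in the implicit function
theorem, a device familiar from Angenent's work [A]. Lemmas 3 and 4 and the
shift by $z^m$ in \S4 are Whittlesey's ideas. We prove them in full, in an
order that makes his homotopy arguments unnecessary.

Fix an integer $k\ge3$. Our standing assumptions are that, for some $R>1$,
\begin{equation}\label{ass}
\left[\ \parbox{0.84\textwidth}{
(a) $\rho:\Gamma\times\C^n\to[0,\infty)$ is continuous, and is $C^k$ on
$\{\rho>0\}$;\\[3pt]
(b) $\{\rho=0\}$ is the graph of a continuous map $S$ with $|S|<R$;\\[3pt]
(c) $\rho=R$ exactly when $|w|=R$, and $\rho>R$ when $|w|>R$;\\[3pt]
(d) $\rho$ is strictly hypoconvex on $\Omega=\{0<\rho\le R\}$.}\right.
\end{equation}
The assumptions of [W1] imply these with $k=6$. Put $K^t=\{\rho=t\}$. Since
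balls are connected, $\rho<R$ for $|w|<R$, so
$\Omega=\{|w|\le R,\ w\ne S(z)\}$.

We record three consequences. First, by \eqref{hypo} and compactness, on
each compact subset of $\Omega$ there are $c,C>0$ with
\begin{equation}\label{coercive}
D^2\rho[h,h]+C|\partial\rho\cdot h|^2\ge c|h|^2\qquad(h\in\C^n).
\end{equation}

Second, for $(z,w)\in\Omega$,
\begin{equation}\label{tangent}
\partial\rho(z,w)\cdot(w'-w)=0,\ \ w'\ne w
\quad\Longrightarrow\quad\rho(z,w')>\rho(z,w).
\end{equation}
This is well known (compare [H, \S4.6]), and here it has a quick proof. For
$|w|=R$ it follows from (c). Otherwise let $B$ be the intersection of the
hyperplane in \eqref{tangent} with $\{|w'|<R\}$. The function
$\rho(z,\cdot):B\to[0,R)$ is proper, and by \eqref{hypo} its critical
points off $S(z)$ are nondegenerate minima. So under the descending
gradient flow a point of $B$ either lies eventually in
$\{\rho<\rho(z,w)\}$, or tends to one of the minima outside that set. (We
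count $S(z)$ in the first class.) This partitions $B$ into open sets. As
$B$ is connected, every point flows down to $w$, which gives
\eqref{tangent}.

Third, there is a continuous function $\beta$ on $\Omega$ with
\begin{equation}\label{beta}
\partial\rho(z,w)\cdot(w-S(z))=e^{\beta(z,w)}.
\end{equation}
Indeed, the left side has no zeros by \eqref{tangent}. It has positive real
part on $K^R$, where $\partial\rho$ is a positive multiple of $\bar w$, and
$\Omega$ deformation retracts onto $K^R$ along the rays from $S(z)$.

In \S\S1--3 we also assume that \emph{$S$ is Lipschitz on $\Gamma$ and
belongs to $A(\Delta)^n$}. The hull theorem of [W1] is the case $S=0$.

\section{Perturbing a stationary disk}

Let $f\in A(\Delta)^n$, and let $\lambda$ be a positive continuous function
on $\Gamma$ with $\int\lambda=1$. We call $(f,\lambda)$ a \emph{stationary
pair}, and $f$ a \emph{stationary disk}, of \emph{level} $t\in(0,R]$ if
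\begin{equation}\label{stat}
\rho(z,f(z))=t\ \text{ on }\Gamma,\qquad
g:=\lambda\,\partial\rho(\cdot,f)\in A(\Delta)^n .
\end{equation}
By \eqref{beta}, the analytic function
\[
Q=g\cdot(f-S)
\]
equals $\lambda e^{\beta(z,f)}$ on $\Gamma$. Its winding number is zero, so
\emph{$Q$ has no zeros on $\Delta$}. Neither, then, do $g$ and $f-S$.

The stationary disks of level $R$ are exactly the constants of modulus $R$.
For at that level $g=\kappa\bar f$ on $\Gamma$ with $\kappa>0$. The
analytic function $g\cdot f=\kappa R^2$ is real there, so $\kappa$ is
constant and $\bar f$ is analytic. Conversely, a constant $w$ with $|w|=R$
is stationary, with $\lambda$ proportional to $1/|\partial\rho(z,w)|$.

If $\sigma$ is an automorphism of $\Delta$, then $f$ is stationary for
$\rho$ exactly when $f\circ\sigma$ is stationary for $\rho(\sigma(z),w)$.
So in the next theorem the base point $0$ can be moved to any point of the
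open disk. We write $W^{1,2}$ for the Banach algebra of functions on
$\Gamma$ with derivative in $L^2$, and use the same symbol for vector
functions.

\begin{theorem}
Let $(f,\lambda)$ be a stationary pair. Then $f\in C^{k-2}(\Gamma)$, and
$(f,\lambda)$ belongs to a $C^{k-2}$ family
$w\mapsto(f_w,\lambda_w)\in W^{1,2}$ of solutions of \eqref{stat}, defined
for $w$ near $f(0)$, with $f_w(0)=w$. Their level $t(w)$ has nonzero
gradient, and they are stationary pairs when $|w|\le R$.
\end{theorem}

\begin{proof}
Let $H^2_0$ consist of the $H^2$ functions vanishing at $0$. Let $E$ be the
real Hilbert space of pairs $(h,\mu)$, where $h\in(H^2_0)^n$ and
$\mu\in L^2$ is real with mean zero. Write $f=w+h$ and $\lambda=1+\mu$. Then
\eqref{stat} holds for some $t$ exactly when
\[
\int\bigl(\lambda\,D\rho(z,f)[h']+\mu'\rho(z,f)\bigr)=0
\qquad\text{for all }(h',\mu')\in E.
\]
In other words, the gradient $G$ of $(1+\mu)\rho(z,w+h)$ with respect to
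$(h,\mu)\in\C^n\times\R$ must be orthogonal to $E$. Note that $G$ is
$C^{k-1}$. The linearization at the given pair is the bounded self-adjoint
operator $L$ on $E$ defined by
\[
\langle L(h,\mu),(h',\mu')\rangle=
\int\bigl(\lambda\,D^2\rho[h,h']+\mu\,D\rho[h']+\mu'D\rho[h]\bigr),
\]
with derivatives of $\rho$ taken at $(z,f(z))$.

We claim that $L$ is invertible. If not, there is a sequence of unit
vectors $(h,\mu)$, whose index we suppress, with $L(h,\mu)\to0$. Limits of
functions below are in $L^2$.

\emph{Test with $(0,\mu')$.} This gives $D\rho[h]-c\to0$ for suitable
constants $c$. Now $\lambda D\rho[h]=2\Re(g\cdot h)$ has mean zero, because
$g\cdot h\in H_0^2$. Hence $c\to0$ and $\Re(g\cdot h)\to0$. The real and
imaginary parts of an $H^2_0$ function have equal norms, so
$\partial\rho\cdot h=g\cdot h/\lambda\to0$.

\emph{Test with $(h,0)$.} This now gives $\int\lambda D^2\rho[h,h]\to0$. By
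\eqref{coercive}, $h\to0$.

\emph{Test with $(h',0)$,} where $h'=\chi\,(f-S)/Q$ and $\chi\in H^2_0$ is
determined by $2\Re\chi=\lambda(\mu-\int\lambda\mu)$. These $h'$ are
bounded in $L^2$, and $D\rho[h']=\mu-\int\lambda\mu$. So $\int\mu^2\to0$,
a contradiction.

The implicit function theorem, in the form proved in \S5, now gives the
smoothness of $f$ and a locally unique family $(f_w,\lambda_w)$.
Differentiate $t(w)=\int\lambda\,\rho(z,f_w)$ at $w=f(0)$ in a direction
$\xi$, writing $\dot f$ for the derivative of $f_w$:
\[
Dt[\xi]=2\Re\int g\cdot\dot f=2\Re\bigl(g(0)\cdot\xi\bigr).
\]
Since $g(0)\ne0$, the gradient of $t$ is nonzero near $f(0)$.

It remains to see that $t(w)\le R$ when $|w|\le R$. This is clear if $f$
has level below $R$. If $f$ has level $R$, local uniqueness puts the nearby
constants of modulus $R$ in the family, so $t(w)=R$ for $|w|=R$. Also
$g(0)=\kappa\overline{f(0)}$, so $t$ increases radially near $f(0)$.
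\end{proof}

\section{Continuation of the stationary disks}

We use two classical facts [D, Chapter 5], for $0<\nu<1$. By Hardy and
Littlewood, an analytic function with $|f'(a)|\le C(1-|a|)^{\nu-1}$ is
$\nu$-H\"older on $\Delta$, with a constant depending only on $C$ and
$\nu$. By Privalov, harmonic conjugation is bounded on $C^\nu(\Gamma)$.

\begin{lemma}
For $0<\epsilon\le R$, the stationary pairs of level at least $\epsilon$
form a compact subset of $A(\Delta)^n\times C(\Gamma)$.
\end{lemma}

\begin{proof}
The idea is that oscillation of $f$ would push its interior values below
its level, while the tangent hyperplanes keep them from falling. Constants
$C$ depend only on $\rho$ and $\epsilon$.

Choose $r>0$ so that $\rho<\epsilon/2$ when $|w-S(z)|\le2r$, and let
$N=\Omega\cap\{|w-S(z)|\ge r\}$. The Levi form of $e^{\pm\alpha\rho}$ in
$w$ is
\[
\alpha e^{\pm\alpha\rho}\Bigl(\alpha|\partial\rho\cdot h|^2
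\pm\tfrac14\bigl(D^2\rho[h,h]+D^2\rho[ih,ih]\bigr)\Bigr).
\]
Let $\alpha$ be large. On the compact set $N$, the form with the plus sign
then exceeds $|h|^2$ for $h\ne0$, by \eqref{coercive}. The form with the
minus sign is positive for $h=w-S(z)$, by \eqref{beta}. Fix such an
$\alpha$ with $e^{\alpha\epsilon}-R^2\ge e^{\alpha\epsilon/2}$, and set
\begin{align*}
U(z,w)&=\max\bigl(e^{\alpha\rho(z,w)}-|w|^2,\ e^{\alpha\epsilon/2}\bigr),
&&|w|\le R,\\
V(z,x)&=\max\bigl(e^{-\alpha\rho(z,S(z)+x)},\ e^{-\alpha R}\bigr),
&&|x|\ge r.
\end{align*}
Both functions are Lipschitz, and in each the first entry exceeds the
second only at points of $N$. Hence $U(z,\cdot)$ is plurisubharmonic, and
$V(z,\cdot)$ is subharmonic in $|x|>r$ on each complex line through $0$.
Also $V=e^{-\alpha R}$ for $|x|\ge2R$, and we give it this value at
infinity.

Let $(f,\lambda)$ have level $t\ge\epsilon$. Fix $a$ with $0<|a|<1$. Put
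$z_0=a/|a|$, and let $\int_a$ denote the Poisson integral at $a$. Then
\[
\int_a|z-z_0|\le\Bigl(\int_a|z-z_0|^2\Bigr)^{1/2}
=\sqrt{2(1-|a|)}=:\omega .
\]
On $\Gamma$ we have $U(z,f(z))=e^{\alpha t}-|f(z)|^2$. Replacing the first
argument $z$ by $z_0$ costs at most $C|z-z_0|$, so the submean inequality
for $U(z_0,f(\cdot))$ gives
\begin{equation}\label{upper}
e^{\alpha\rho(z_0,f(a))}-|f(a)|^2\le e^{\alpha t}-\int_a|f|^2+C\omega .
\end{equation}

Next let $v=g/Q$, so that $v\cdot(f-S)=1$ on $\Delta$. For $z\in\Gamma$,
\eqref{tangent} says that
\begin{equation}\label{plane}
v(z)\cdot x=1\quad\Longrightarrow\quad\rho(z,S(z)+x)\ge t .
\end{equation}
Hence $|v|\le1/(2r)$ on $\Gamma$, and so on $\Delta$. Put
\[
b=f(a)-S(a),\qquad x(z)=\frac{b}{v(z)\cdot b}.
\]
This is a meromorphic map into the line $\C b$, with $x(a)=b$,
$v\cdot x=1$ and therefore $|x|\ge2r$. Thus $V(z_0,x(\cdot))$ is continuous
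on $\Delta$ and subharmonic inside; near the poles of $x$ it is constant.
By \eqref{plane}, $V(z,x(z))\le e^{-\alpha t}$ on $\Gamma$. The submean
inequality gives
\[
V(z_0,b)\le e^{-\alpha t}+C\omega .
\]
Since $|S(a)-S(z_0)|\le\int_a|S-S(z_0)|\le C\omega$, for small $\omega$ we
may replace $b$ here by $f(a)-S(z_0)$. So
$e^{-\alpha\rho(z_0,f(a))}\le e^{-\alpha t}+C\omega$. As $t$ and
$\rho(z_0,f(a))$ are at most $R$, this yields
\begin{equation}\label{lower}
e^{\alpha t}\le e^{\alpha\rho(z_0,f(a))}+C\omega .
\end{equation}

Adding \eqref{upper} and \eqref{lower}, we obtain the second inequality in
\[
(1-|a|^2)^2|f'(a)|^2\le\int_a|f|^2-|f(a)|^2\le C\omega .
\]
It is trivial when $\omega$ is not small, since $|f|\le R$. The first
inequality follows from Parseval's formula after moving $a$ to $0$. So
$|f'(a)|\le C(1-|a|)^{-3/4}$, and the disks $f$ are bounded in $C^{1/4}$.

The function $\beta$ is Lipschitz on $N$, so $\beta(z,f)$ is also bounded
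in $C^{1/4}$. Since $\log\lambda+\beta(z,f)=\log Q$ is analytic and
$\log\lambda$ is real, Privalov's theorem bounds the H\"older constant of
$\log\lambda$. Moreover $\log\lambda$ vanishes somewhere, because
$\int\lambda=1$. Conditions \eqref{stat} pass to uniform limits, so the
Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\begin{lemma}
The graphs of the stationary disks fill the set
\[
X=\{(a,w):a\in\Delta,\ |w|\le R,\ w\ne S(a)\}.
\]
\end{lemma}

\begin{proof}
Their union $X'\subset X$ is closed in $X$. Indeed, if $(a_j,f_j(a_j))$
converges in $X$, then $\|f_j-S\|_\infty$ stays away from zero. So do the
levels of the $f_j$, and Lemma 1 applies. For $|a|<1$, the fiber $X'_a$
contains the sphere $|w|=R$, and by Theorem 1 it is open in the connected
set $X_a$. Thus $X'_a=X_a$. So $X'$ is dense in $X$, and $X'=X$.
\end{proof}

To a stationary pair we attach the function
$\psi(z,w)=g(z)\cdot(w-f(z))$ on $\Delta\times\C^n$.

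\begin{lemma}
If the pair has level $t>s>0$, then $\psi$ has no zeros on
$\widehat{K^s}$.
\end{lemma}

\begin{proof}
Suppose otherwise. By Lemma 1, among the pairs whose $\psi$ has a zero on
$\widehat{K^s}$ there is one of largest level. Its level is not $R$, since
at that level $\psi=\kappa(\bar f\cdot w-R^2)$, while $|w|<R$ on
$\widehat{K^s}$. By Theorem 1 it is a limit of stationary pairs of higher
level, whose functions $\psi_j$ have no zeros on $\widehat{K^s}$.

Each $\psi_j$ is a uniform limit of polynomials on $\widehat{K^s}$, and
$\widehat{K^s}$ is the maximal ideal space of the closure of the
polynomials in $C(K^s)$ [G, Chapter III]. So $\psi_j$ is invertible in that
algebra, and $\min_{\widehat{K^s}}|\psi_j|=\min_{K^s}|\psi_j|$. In the
limit, $\psi$ has a zero on $K^s$. This contradicts \eqref{tangent}.
\end{proof}

The maximum principle on fibers gives $\{\rho\le s\}\subset\widehat{K^s}$
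for $0<s<R$. Consequently, if $\phi\in H^\infty(\Delta)^n$ and
$\rho(z,\phi(z))\le s$ a.e.\ on $\Gamma$, then the graph of $\phi$ over the
open disk lies in $\widehat{K^s}$.

\begin{lemma}
Let $f$ be a stationary disk of level $t$. If
$\phi\in H^\infty(\Delta)^n$ satisfies $\rho(z,\phi(z))\le t$ a.e.\ on
$\Gamma$, and $\phi(a)=f(a)$ for some $|a|<1$, then $\phi=f$.
\end{lemma}

\begin{proof}
For $t=R$ this is the maximum principle. For $t<R$, use Theorem 1 to
approximate the pair by stationary pairs of higher level. By Lemma 3 the
functions $\psi_j(z,\phi(z))$ have no zeros in the open disk. Their limit
$\psi(z,\phi(z))$ vanishes at $a$, so it vanishes identically by Hurwitz's
theorem. Now \eqref{tangent} gives $\phi=f$ a.e.\ on $\Gamma$.
\end{proof}

\section{The polynomial hull}

For $(a,w)\in X$ let $P(a,w)$ be the level of a stationary disk with
$f(a)=w$. Such a disk exists by Lemma 2. For $|a|<1$ it is unique by
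Lemma 4, and for $|a|=1$ its level is $\rho(a,w)$. Put $P(a,S(a))=0$. On
$\{|w|<R,\ w\ne S(a)\}$ the function $P(a,\cdot)$ is $C^{k-2}$ with nonzero
gradient. This follows from Theorem 1 if $|a|<1$, and from \eqref{ass} if
$|a|=1$.

\begin{theorem}
Let $\rho$ satisfy \eqref{ass}, with $S\in A(\Delta)^n$ Lipschitz on
$\Gamma$. Let $0<s<R$ and $K=K^s$.
\begin{itemize}
\item[(i)] $\widehat K=\{P\le s\}$. That is, $\widehat K$ is the union of
the graph of $S$ and the graphs of the stationary disks of levels $t\le s$.
These disks belong to $A(\Delta)^n\cap C^{k-2}(\Gamma)^n$, and their graphs
have boundary in $K^t$. One obtains $\widehat K\setminus K$ by restricting
the disks of level $s$ to $|z|<1$.
\item[(ii)] Through each point of $\partial\widehat K$ over the open disk
passes the graph of exactly one $\phi\in H^\infty(\Delta)^n$ whose graph
lies in $\widehat K$.
\item[(iii)] For every $a\in\Delta$ the fiber $\widehat K_a$ is hypoconvex
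and has $C^{k-2}$ boundary.
\end{itemize}
\end{theorem}

\begin{proof}
The maximum principle gives
$\{P\le s\}\subset\widehat K\subset\Delta\times\{|w|<R\}$. If $P(a,w)>s$,
take a stationary disk through $(a,w)$. The complex hyperplane
$\{\psi(a,\cdot)=0\}$ contains $w$, and by Lemma 3 it misses
$\widehat K_a$. This proves (i). It also proves that $\widehat K_a$ is
hypoconvex, since a point with $|w|>R$ lies on a hyperplane missing the
ball of radius $R$.

Suppose $P(a,w)<s$. Adding a small constant to the disk through $(a,w)$, or
to $S$ if $w=S(a)$, keeps its graph in $\widehat K$. So $(a,w)$ is interior
to $\widehat K$ relative to $\Delta\times\C^n$. Hence
$\partial(\widehat K_a)$ is the regular level set $\{P(a,\cdot)=s\}$, and
(iii) follows.

For the same reason, a point as in (ii) lies on a stationary disk of level
$s$. Since $\widehat K$ is closed and $P=\rho$ over $\Gamma$, taking radial
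limits shows that for $\phi\in H^\infty(\Delta)^n$,
\begin{equation}\label{radial}
\text{the graph of $\phi$ lies in }\widehat{K^s}\quad\Longrightarrow\quad
\rho(z,\phi(z))\le s\ \text{ a.e.\ on }\Gamma .
\end{equation}
Lemma 4 now gives (ii).
\end{proof}

\section{The optimal control}

We no longer assume that $S$ is analytic. Let $\delta_\rho$ be the infimum
in \eqref{control} taken over $A(\Delta)^n$. The function
$\rho_m(z,w)=\rho(z,z^{-m}w)$ satisfies \eqref{ass} with $S_m=z^mS$ in
place of $S$, and $\delta_{\rho_m}\le\delta_\rho$ for $m\ge0$.

In [W1, \S4], $m$ is the least positive integer with
$\delta_{\rho_m}<\delta_\rho$, and $S$ is assumed to be a harmonic
polynomial (a $C^6$ map, in the parameter theorem) such that $z^mS$ is
analytic. We need only the following consequence of those hypotheses:
\begin{equation}\label{shift}
m\ge1,\qquad S_m\in A(\Delta)^n\text{ is Lipschitz on }\Gamma,\qquad
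\delta_{\rho_{m-1}}=\delta_\rho>0 .
\end{equation}

\begin{theorem}
Assume \eqref{ass} and \eqref{shift}. Then exactly one
$\phi\in H^\infty(\Delta)^n$ attains the infimum \eqref{control}. It belongs
to $A(\Delta)^n\cap C^{k-2}(\Gamma)^n$, and $\rho(z,\phi(z))=\gamma_\rho$
everywhere on $\Gamma$. If $\rho(\bar z,\bar w)=\rho(z,w)$, then
$\overline{\phi(\bar z)}=\phi(z)$.
\end{theorem}

\begin{proof}
We have $S_m(0)\ne0$, since otherwise $S_m/z$ would show that
$\delta_{\rho_{m-1}}=0$. By Lemma 2, $\rho_m$ has a stationary disk $f$
with $f(0)=0$. Its level $t$ is less than $R$. Using $f/z$ as a competitor,
\[
\gamma_\rho\le\delta_\rho=\delta_{\rho_{m-1}}\le t .
\]
A minimizing sequence for \eqref{control} is eventually bounded by $R$, so
a subsequence converges locally uniformly to some $\phi$. For
$\gamma_\rho<s<R$, the graph of $z^m\phi$ lies in the hull of
$\{\rho_m=s\}$, because that hull is closed. By \eqref{radial}, $\phi$ is a
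minimizer.

For any minimizer $\phi$, the function $z^m\phi$ vanishes at $0$ and
satisfies $\rho_m(z,z^m\phi)\le\gamma_\rho\le t$ a.e. Lemma 4 gives
$z^m\phi=f$. This proves uniqueness, smoothness, and
$\rho(z,\phi)\equiv t=\gamma_\rho$. In the symmetric case
$\overline{\phi(\bar z)}$ is also a minimizer, so it equals $\phi$.
\end{proof}

\begin{theorem}
For $\tau$ in an open interval, let $\rho^\tau$ satisfy \eqref{ass} and
\eqref{shift}, with $m$ independent of $\tau$. Suppose that
$\rho^\tau(z,w)$ is continuous in $(z,w,\tau)$, and $C^k$ in these
variables where it is positive. Then the minimizer $\phi^\tau\in W^{1,2}$
and the number $\gamma_{\rho^\tau}$ are $C^{k-2}$ functions of $\tau$.
\end{theorem}

\begin{proof}
Fix $\tau_0$. Repeat the proof of Theorem 1 at the stationary disk
$z^m\phi^{\tau_0}$ of $\rho_m^{\tau_0}$, with $w=0$ and with $\tau$ as the
parameter. We get a $C^{k-2}$ family $(f^\tau,\lambda^\tau)$ of solutions
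of \eqref{stat} for $\rho^\tau_m$, with $f^\tau(0)=0$ and with levels
$t(\tau)$.

These levels stay below $R$ near $\tau_0$, even if $R$ depends on $\tau$.
Indeed, by uniqueness some constant $c$ with $|c|<1$ is not a minimizer for
$\rho^{\tau_0}$. So for some $z$ we have $t(\tau)<\rho^\tau(z,c)$ at
$\tau_0$, hence near $\tau_0$, and $\rho^\tau(z,c)<R$ always. Thus $f^\tau$
is stationary, and the proof of Theorem 3 gives $\phi^\tau=z^{-m}f^\tau$
and $\gamma_{\rho^\tau}=t(\tau)$.
\end{proof}

\section{Appendix}

Here is the form of the implicit function theorem used above, where it was
applied with $l=k-2$. Let $E$ be a closed subspace of $L^2(\Gamma,\R^d)$
that is invariant under the rotations
$u\mapsto u^\theta=u(e^{i\theta}\,\cdot)$. The orthogonal projection $\Pi$
onto $E$ commutes with rotations, so it maps $W^{1,2}$ boundedly to
$E_1=E\cap W^{1,2}$. For a bounded matrix function $M$, define
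$L_M:E\to E$ by $L_My=\Pi(My)$.

\begin{applemma}
Let $u\in E$ be continuous. Let $G(z,y,p)$, with values in $\R^d$ and with
a finite-dimensional parameter $p$, be $C^{l+1}$ near
$\{(z,u(z),p_0):z\in\Gamma\}$, where $l\ge1$. Suppose that
$\Pi G(\cdot,u,p_0)=0$ and that $L_{M_0}$ is invertible on $E$, where
$M_0=D_yG(\cdot,u,p_0)$. Then $u\in C^l(\Gamma)$, and the solutions
$(y,p)$ of $\Pi G(\cdot,y,p)=0$ near $(u,p_0)$, with $y\in E_1$, form the
graph of a $C^l$ map $p\mapsto y\in E_1$.
\end{applemma}

\begin{proof}
For $M$ uniformly close to $M_0$, the operators $L_M$ have uniformly
bounded inverses on $E$. Rotation gives
$\Pi G(e^{i\theta}z,u^\theta,p_0)=0$. Subtracting the equation for $u$, we
get $L_M(u^\theta-u)=O(\theta)$ in $L^2$, where $M$ is the mean of $D_yG$
along the segment from $u$ to $u^\theta$. This $M$ tends uniformly to $M_0$
as $\theta\to0$. So $\|u^\theta-u\|_2=O(\theta)$. Hence $u\in W^{1,2}$, and
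then $M_0\in W^{1,2}$.

Next we show that $L_{M_0}$ is invertible on $E_1$. Let $M$ be smooth and
close to $M_0$ in $W^{1,2}$, and let $y\in E$ solve $L_My=q\in E_1$. The
same difference argument gives $y\in E_1$ and $L_My'=q'-\Pi(M'y)$, where
primes denote angular derivatives. Thus
\[
\|y\|_2\le C\|q\|_2,\qquad
\|y'\|_2\le C\bigl(\|q'\|_2+\|M'\|_2\|y\|_\infty\bigr).
\]
Since $\|y\|_\infty\le\eta\|y'\|_2+C_\eta\|y\|_2$ for every $\eta>0$, the
inverses $L_M^{-1}$ are uniformly bounded on $E_1$. As $M\to M_0$ in
$W^{1,2}$, we have $L_M\to L_{M_0}$ in operator norm on $E_1$. So $L_{M_0}$
is invertible there.

Composition with a $C^{j+1}$ function $\Psi$ is a $C^j$ operation on
$W^{1,2}$. For $j=0$ this follows from $(\Psi\circ x)'=D\Psi(x)x'$. For
larger $j$ it follows by induction, since $W^{1,2}$ is an algebra and
\[
\Psi(x+y)-\Psi(x)=\Bigl(\int_0^1D\Psi(x+\sigma y)\,d\sigma\Bigr)y .
\]
Extending $G$ to be constant along rays in $z$, we conclude that
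$(y,p,\theta)\mapsto\Pi G(e^{i\theta}z,y,p)\in E_1$ is $C^l$ near
$(u,p_0,0)$. By the implicit function theorem in Banach spaces, its zeros
there form a $C^l$ graph $y=y(p,\theta)$. Setting $\theta=0$ gives the
required map. Local uniqueness also gives $y(p_0,\theta)=u^\theta$.
Evaluating at any $z\in\Gamma$ shows that $\theta\mapsto u(e^{i\theta}z)$
is $C^l$ near $0$. Hence $u\in C^l(\Gamma)$.
\end{proof}

\end{document}
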